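\documentclass[a4paper,11pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\newcommand{\lt}{{L^2(\R)}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title[Lattice uniqueness from the maximum principle]{Multi-window STFT phase retrieval:\\ lattice uniqueness from the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Grohs, Liehr and Rathmair proved that every $f\in\lt$ is determined up to a global phase by lattice samples of four spectrograms, provided that the windows are suitable combinations of the first two Hermite functions and the lattice has density at least $4$. Sun and Zhou lowered the density to $2$. Both proofs rest on norm estimates in Fock space and on the uniqueness theorem for lattices in that space. We give a short, self-contained proof that uses neither. If two linearly independent signals had the same samples, then the log-modulus of a $2\times2$ determinant of their short-time Fourier transforms, averaged over a moving lattice cell, would be subharmonic and would tend to $-\infty$. The maximum principle forbids this. The argument works at every density $\ge 2$. It also covers irregular sampling sets and, for real-valued functions, suitably shifted lattices of density $\geq 1$.
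\end{abstract}

\maketitle

\section{Introduction}

The short-time Fourier transform (STFT) of $f\in\lt$ with window $g\in\lt$ is
\[
V_gf(x,\omega)=\int_\R f(t)\overline{g(t-x)}e^{-2\pi it\omega}\,dt,\qquad x,\omega\in\R .
\]
In STFT phase retrieval one observes the spectrogram $|V_gf|$ on a set $\Lambda\subseteq\R^2$ and tries to recover $f$ up to a constant factor of modulus one. If $\Lambda$ is a lattice, then no single window achieves this for all $f\in\lt$ \cite{AW,GL}. Grohs, Liehr and Rathmair \cite{GLR} found that a few additional windows remove the obstruction:

\begin{quote}
\centering
{\it four suitable combinations of the Gaussian and the first Hermite function, sampled on any lattice of density at least $4$, determine every $f\in\lt$ up to a global phase.}
\end{quote}

Their proof starts by solving a phase retrieval problem in $\C^2$ at each lattice point. If $F$ and $H$ are the Bargmann transforms of two signals with equal samples, this shows that $FH(FH'-F'H)$ vanishes on a lattice. Moyal's identity, a pointwise estimate and a product lemma place this function in the Fock space $\mathcal F^2_{4\pi}$. Perelomov's uniqueness theorem \cite{Per} is then quoted to conclude that it is zero.

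The simplest earlier proof known to us is that of Sun and Zhou \cite{SZ}. They observe that the Wronskian $FH'-F'H$ itself vanishes on the lattice, and they bound its norm in $\mathcal F^2_{2\pi}$. This lowers the density to $2$, which they show to be optimal for rectangular lattices. For the uniqueness step they divide by a modified Weierstrass $\sigma$-function, use its periodicity and lower bounds \cite{GLy}, apply Liouville's theorem, and exclude the remaining constant by a divergent integral. For irregular sets, both papers invoke the sampling theorem of Lyubarskii, Seip and Wallst\'en \cite{Lyu,SW}.

We keep the local step of \cite{GLR} and the Wronskian as used in \cite{SZ}. The norm estimates and the uniqueness theorems are replaced by one observation:

\begin{quote}
\centering
{\it every translate of a lattice cell contains exactly one lattice point, so averaging over the cell turns the density condition into subharmonicity.}
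\end{quote}

\subsection{Contributions}

We follow the notation of \cite{GLR}. For vectors $f,h$ in a complex vector space, $f\sim h$ means that $f=\tau h$ with $|\tau|=1$. Put
\[
h_0(t)=2^{1/4}e^{-\pi t^2},\qquad h_1(t)=2\pi t\,h_0(t),\qquad g_p=p_1h_0+p_2h_1\quad(p\in\C^2).
\]

\begin{definition}
A set $\cP\subseteq\C^2$ \emph{does phase retrieval} if any $a,b\in\C^2$ with $|\langle a,p\rangle|=|\langle b,p\rangle|$ for all $p\in\cP$ satisfy $a\sim b$. For $\Lambda\subseteq\R^2$ and $\mathcal C\subseteq\lt$, the pair $(\{g_p\}_{p\in\cP},\Lambda)$ \emph{does phase retrieval on $\mathcal C$} if any $f,h\in\mathcal C$ with
\begin{equation}\label{eq:data}
|V_{g_p}f(z)|=|V_{g_p}h(z)|\qquad\text{for all } z\in\Lambda,\ p\in\cP
\end{equation}
satisfy $f\sim h$.
\end{definition}

Our aim is a new proof of the following theorem. It contains the main result of \cite{GLR} (Theorem 1.2 there), which is the case $v=0$ and $|\det A|^{-1}\ge4$. The form given here is due to Sun and Zhou \cite[Theorem 1.1]{SZ}.

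\begin{theorem}\label{thm:main}
Let $\cP\subseteq\C^2$ do phase retrieval, let $v\in\R^2$, and let $A\in\mathrm{GL}_2(\R)$ satisfy $|\det A|^{-1}\ge2$. Then $(\{g_p\}_{p\in\cP},v+A\Z^2)$ does phase retrieval on $\lt$.
\end{theorem}

The proof consists of Lemma \ref{lem:stft}, Lemma \ref{lem:unique} and Proposition \ref{prop:abstract}. Besides the basic theory of holomorphic functions and of the Fourier transform, it uses only the formula $\Delta\log|z|=2\pi\delta_0$ and the maximum principle. It needs no Fock space, no Moyal identity and no $\sigma$-function, and it quotes no sampling or uniqueness theorem. The endpoint density requires no separate argument.

The four-window statement of \cite{GLR} follows at once.

\begin{corollary}\label{cor:four}
If $\lambda_1,\lambda_2,\lambda_3\in\C$ are not collinear, then Theorem \ref{thm:main} applies to the windows $h_0$ and $\lambda_jh_0+h_1$, $j=1,2,3$.
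\end{corollary}

The same proof yields the other sampling theorems of \cite{GLR} in stronger form. The next statement was known for separated sets \cite[Theorem 1.2]{SZ} and for translates of one lattice \cite[Section 4]{SZ}. Sun and Zhou point out that their argument does not apply directly to unions of different lattices.

\begin{theorem}\label{thm:irregular}
Let $\cP\subseteq\C^2$ do phase retrieval. Then $(\{g_p\}_{p\in\cP},\Lambda)$ does phase retrieval on $\lt$ in each of the following cases:
\begin{enumerate}
\item[i)] $\Lambda$ has lower Beurling density $D^-(\Lambda)>2$;
\item[ii)] $\Lambda$ is a finite disjoint union of shifted lattices whose densities add up to at least $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:real}
Let $\cP\subseteq\C^2$ do phase retrieval, and let $\Lambda$ be a shifted lattice of density at least $1$ that is disjoint from its mirror image $\{(x,-\omega):(x,\omega)\in\Lambda\}$. Then $(\{g_p\}_{p\in\cP},\Lambda)$ does phase retrieval on the space $L^2(\R,\R)$ of real-valued functions.
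\end{theorem}

The sets $(0,\beta/4)+\alpha\Z\times\beta\Z$ are disjoint from their mirror images, so Theorem \ref{thm:real} contains \cite[Theorem 1.3]{GLR}, which treats these sets at density at least $2$.

\begin{remark}
For lattices, Lemma \ref{lem:unique} is a version of the classical theorem of Perelomov \cite{Per} and of Bargmann, Butera, Girardello and Klauder \cite{BBGK}. Comparing an averaged counting measure with the Laplacian of a weight is an idea we take from Berndtsson and Ortega-Cerd\`a \cite{BOC}, who use discs and a strict inequality to prove sampling estimates. Jensen's formula and subharmonic functions are also standard tools for uniqueness problems in Fock space; see \cite{HY} for a recent general criterion. Our contribution is the simplification obtained by averaging over the lattice cell itself and applying this directly to a determinant of STFTs.
\end{remark}

\subsection{Terminology and notation}

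Throughout, the point $(x,\omega)\in\R^2$ is identified with
\[
z=x-i\omega\in\C .
\]
Thus $x$ always denotes the real part of $z$, and the mirror image of $\Lambda$ is the conjugate set $\overline\Lambda$. Area measure is written $dm$, and $\langle a,p\rangle=a_1\overline{p_1}+a_2\overline{p_2}$. A shifted lattice is a set $v+A\Z^2$ with $A\in\mathrm{GL}_2(\R)$, and its density is $|\det A|^{-1}$. With $B_r(z)$ the open disc of radius $r$ about $z$, we set
\[
D^-(\Lambda)=\liminf_{r\to\infty}\ \inf_{z\in\C}\frac{\#(\Lambda\cap B_r(z))}{\pi r^2}.
\]

\subsection{Outline}

Section \ref{sec:prelim} contains the two lemmas. Section \ref{sec:C2} is needed only for Corollary \ref{cor:four}. Theorem \ref{thm:main} is proved in Section \ref{sec:lattice}, and the rest of Section \ref{sec:sampling} treats the extensions.

\section{Preliminaries on entire functions}\label{sec:prelim}

\subsection{Relation to the STFT}

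The first lemma is standard. Up to the factor $e^{\pi z^2/2}$, the function $F$ in it is the Bargmann transform of $f$.

\begin{lemma}\label{lem:stft}
For $f\in\lt$, the function $F(z)=\int_\R f(t)h_0(t)e^{2\pi tz}\,dt$ is entire and determines $f$. Moreover,
\begin{equation}\label{eq:stft}
V_{h_0}f(z)=e^{-\pi x^2}F(z),\qquad V_{h_1}f(z)=e^{-\pi x^2}\bigl(F'(z)-2\pi xF(z)\bigr),
\end{equation}
and both of these functions tend to $0$ as $|z|\to\infty$.
\end{lemma}

\begin{proof}
The Gaussian factor allows differentiation under the integral, and $\omega\mapsto F(-i\omega)$ is the Fourier transform of $fh_0$. This gives the first claim. The identities follow from
\[
h_0(t-x)e^{-2\pi it\omega}=e^{-\pi x^2}h_0(t)e^{2\pi tz},\qquad h_1(t-x)=(2\pi t-2\pi x)h_0(t-x).
\]
Finally, $V_gf$ tends to $0$ for all $f,g\in\lt$. Since $|V_gf|\le\|f\|_2\|g\|_2$ and step functions are dense, it suffices to check this for indicator functions of bounded intervals. In that case $V_gf$ vanishes for large $|x|$ and is bounded by $1/(\pi|\omega|)$.
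\end{proof}

\subsection{Sets of uniqueness}

We use two textbook facts, in which $\Delta$ is the distributional Laplacian; see \cite[Sections 3.3 and 4.1]{Hor} and \cite[Sections 2.3 and 3.7]{Ran}.
\begin{enumerate}
\item[(P1)] If $W\not\equiv0$ is entire, then $\log|W|$ is locally integrable and $\Delta\log|W|=2\pi\sum_a\delta_a$, where $a$ runs over the zeros of $W$ with multiplicity.
\item[(P2)] A continuous $u:\C\to\R$ with $\Delta u\ge0$ that attains its supremum is constant.
\end{enumerate}

Call $\Lambda\subseteq\C$ \emph{$d$-thick} if there is a bounded, compactly supported Borel function $k\ge0$ with $\int k\,dm=1$ such that
\begin{equation}\label{eq:thick}
\sum_{\lambda\in\Lambda}k(\lambda-z)\ge d\qquad\text{for all } z\in\C .
\end{equation}
A shifted lattice $v+A\Z^2$ of density at least $d$ is $d$-thick. Indeed, each translate of the cell $Q=A[0,1)^2$ contains exactly one of its points, so for $k=|\det A|^{-1}\mathbf 1_Q$ the sum in \eqref{eq:thick} equals $|\det A|^{-1}$.

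\begin{lemma}\label{lem:unique}
Let $W$ be entire with $e^{-2\pi x^2}W(z)\to0$ as $|z|\to\infty$. If $W$ vanishes on a $2$-thick set $\Lambda$, then $W\equiv0$.
\end{lemma}

\begin{proof}
Suppose that $W\not\equiv0$, and put
\[
\phi(z)=\log|W(z)|-2\pi x^2,\qquad u(z)=\int_\C\phi(z+w)k(w)\,dm(w).
\]
Since $\phi$ is locally integrable and tends to $-\infty$ at infinity, $u$ is finite and continuous and tends to $-\infty$ at infinity. By (P1) we have $\Delta\phi\ge2\pi\sum_{\lambda\in\Lambda}\delta_\lambda-4\pi$. The Laplacian commutes with convolution, so
\[
\Delta u(z)\ge2\pi\sum_{\lambda\in\Lambda}k(\lambda-z)-4\pi\ge0 .
\]
Thus $u$ is subharmonic, is not constant, and attains its supremum. This contradicts (P2).
\end{proof}

\begin{remark}
Distributions can be avoided. The mean of $2\pi(\operatorname{Re}w)^2$ over the circle $|w-z|=R$ is $2\pi x^2+\pi R^2$, so Jensen's formula gives
\[
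\phi(z)+\sum_{\lambda\in\Lambda}\log^+\frac{R}{|\lambda-z|}\le\pi R^2+\max_{|w-z|=R}\phi(w)\qquad\text{whenever } W(z)\ne0 .
\]
Integrate against $k(z)\,dm(z)$. By \eqref{eq:thick}, the sum contributes at least $2\int_\C\log^+(R/|w|)\,dm(w)=\pi R^2$. If $k$ is supported in $B_r(0)$, we are left with $\int\phi k\,dm\le\sup_{|w|\ge R-r}\phi(w)$. The left side is finite, while the right side tends to $-\infty$ as $R\to\infty$.
\end{remark}

\section{Phase retrieval in $\C^2$}\label{sec:C2}

The following is one direction of the criterion in \cite[Section 3]{GLR}.

\begin{proposition}\label{prop:C2}
If $\lambda_1,\lambda_2,\lambda_3\in\C$ are not collinear, then the vectors $(1,0)$, $(\lambda_1,1)$, $(\lambda_2,1)$, $(\lambda_3,1)$ do phase retrieval.
\end{proposition}

\begin{proof}
For $a\in\C^2$, the first measurement gives $|a_1|$. The other three then give the values at $\lambda_1,\lambda_2,\lambda_3$ of the real-affine function
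\[
\lambda\mapsto|\overline\lambda a_1+a_2|^2-|\lambda|^2|a_1|^2=|a_2|^2+2\operatorname{Re}(\overline\lambda a_1\overline{a_2}).
\]
Three non-collinear points determine an affine function. Hence we know $|a_1|^2$, $|a_2|^2$ and $a_1\overline{a_2}$, and these determine $a$ up to a phase.
\end{proof}

\section{Spectrogram sampling}\label{sec:sampling}

\subsection{Phaseless sampling on lattices}\label{sec:lattice}

\begin{proposition}\label{prop:abstract}
If $\cP\subseteq\C^2$ does phase retrieval and $\Lambda$ is $2$-thick, then $(\{g_p\}_{p\in\cP},\Lambda)$ does phase retrieval on $\lt$.
\end{proposition}

\begin{proof}
Let $f,h\in\lt$ satisfy \eqref{eq:data}, and let $F,H$ be their entire functions from Lemma \ref{lem:stft}.

\textbf{Step a)} We have $V_{g_p}f=\langle(V_{h_0}f,V_{h_1}f),p\rangle$, and likewise for $h$. The hypothesis on $\cP$ therefore gives
\begin{equation}\label{eq:local}
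\bigl(V_{h_0}f(z),V_{h_1}f(z)\bigr)\sim\bigl(V_{h_0}h(z),V_{h_1}h(z)\bigr),\qquad z\in\Lambda .
\end{equation}
By \eqref{eq:stft}, the determinant of these two vectors is
\[
V_{h_0}f\cdot V_{h_1}h-V_{h_1}f\cdot V_{h_0}h=e^{-2\pi x^2}(FH'-F'H).
\]
The left side vanishes on $\Lambda$ and tends to $0$ at infinity. By Lemma \ref{lem:unique}, $FH'-F'H\equiv0$.

\textbf{Step b)} If $F\equiv H\equiv0$, then $f=h=0$. Otherwise we may assume by symmetry that $F\not\equiv0$. Then $(H/F)'=0$ on a disc, so $H=cF$ for some $c\in\C$, and hence $h=cf$. Since $e^{-2\pi x^2}F^2=(V_{h_0}f)^2$ tends to $0$, Lemma \ref{lem:unique} applied to $F^2$ shows that $V_{h_0}f(z)\ne0$ for some $z\in\Lambda$. At this point \eqref{eq:local} gives $|c|=1$.
\end{proof}

A shifted lattice of density at least $2$ is $2$-thick, so this proves Theorem \ref{thm:main}. Together with Proposition \ref{prop:C2}, it proves Corollary \ref{cor:four}.

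\subsection{Irregular sampling}

\begin{proof}[Proof of Theorem \ref{thm:irregular}]
By Proposition \ref{prop:abstract}, it suffices to show that $\Lambda$ is $2$-thick. In case i), take $k=(\pi r^2)^{-1}\mathbf 1_{B_r(0)}$ with $r$ large. In case ii), let $k_1,\dots,k_n$ be the normalized indicator functions of the cells of the $n$ lattices, and take $k=k_1*\dots*k_n$. Inequality \eqref{eq:thick} persists when its kernel is convolved with a probability density. Each lattice therefore contributes at least its own density to $\sum_{\lambda\in\Lambda}k(\lambda-z)$, and the contributions add because the lattices are disjoint.
\end{proof}

\begin{remark}
If $\Lambda$ is $d$-thick for some $d>2$, then Proposition \ref{prop:abstract} holds for all tempered distributions $f,h$. This includes the extension to $M^\infty$ stated in \cite{GLR}. Indeed, Lemma \ref{lem:stft} remains valid with polynomial growth in place of decay \cite[Theorem 11.2.3]{Gro}. In the proof of Lemma \ref{lem:unique}, subtract $\frac\pi2(d-2)|z|^2$ from $\phi$. Then $\phi$ again tends to $-\infty$, and $\Delta u\ge2\pi d-4\pi-2\pi(d-2)=0$.
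\end{remark}

\subsection{Phaseless sampling in $L^2(\R,\R)$}

As in \cite{GLR}, we use a reflection.

\begin{proof}[Proof of Theorem \ref{thm:real}]
Let $f,h\in L^2(\R,\R)$ satisfy \eqref{eq:data}, so that \eqref{eq:local} holds on $\Lambda$. Since $f$, $h_0$ and $h_1$ are real-valued, $V_{h_j}f(\overline z)=\overline{V_{h_j}f(z)}$ for $j=0,1$, and the same is true of $h$. Hence \eqref{eq:local}, and with it \eqref{eq:data}, holds on $\Lambda\cup\overline\Lambda$. This set is a disjoint union of two shifted lattices, each of density at least $1$. Theorem \ref{thm:irregular} ii) gives $f\sim h$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW}
R.~Alaifari and M.~Wellershoff.
Phase retrieval from sampled Gabor transform magnitudes: counterexamples.
{\em J. Fourier Anal. Appl.}, 28, 2022.

\bibitem{BBGK}
V.~Bargmann, P.~Butera, L.~Girardello, and J.~R. Klauder.
On the completeness of the coherent states.
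{\em Rep. Math. Phys.}, 2:221--228, 1971.

\bibitem{BOC}
B.~Berndtsson and J.~Ortega-Cerd\`a.
On interpolation and sampling in Hilbert spaces of analytic functions.
{\em J. Reine Angew. Math.}, 464:109--128, 1995.

\bibitem{Gro}
K.~Gr\"ochenig.
{\em Foundations of Time-Frequency Analysis}.
Birkh\"auser, 2001.

\bibitem{GLy}
K.~Gr\"ochenig and Yu.~Lyubarskii.
Gabor (super)frames with Hermite functions.
{\em Math. Ann.}, 345:267--286, 2009.

\bibitem{GL}
P.~Grohs and L.~Liehr.
On foundational discretization barriers in STFT phase retrieval.
{\em J. Fourier Anal. Appl.}, 28, 2022.

\bibitem{GLR}
P.~Grohs, L.~Liehr, and M.~Rathmair.
Multi-window STFT phase retrieval: lattice uniqueness.
{\em J. Funct. Anal.}, 288(3):110733, 2025. arXiv:2207.10620.

\bibitem{Hor}
L.~H\"ormander.
{\em The Analysis of Linear Partial Differential Operators I}.
Springer, second edition, 1990.

\bibitem{HY}
S.~Hou and X.~Yang.
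Uniqueness sequences in the Bargmann--Fock space.
arXiv:2611.34659, 2026.

\bibitem{Lyu}
Yu.~Lyubarskii.
Frames in the Bargmann space of entire functions.
In {\em Entire and Subharmonic Functions}, Adv. Soviet Math. 11, pages 167--180. Amer. Math. Soc., 1992.

\bibitem{Per}
A.~M. Perelomov.
On the completeness of a system of coherent states.
{\em Theoret. and Math. Phys.}, 6(2):156--164, 1971.

\bibitem{Ran}
T.~Ransford.
{\em Potential Theory in the Complex Plane}.
Cambridge University Press, 1995.

\bibitem{SW}
K.~Seip and R.~Wallst\'en.
Density theorems for sampling and interpolation in the Bargmann--Fock space II.
{\em J. Reine Angew. Math.}, 429:107--113, 1992.

\bibitem{SZ}
W.~Sun and M.~Zhou.
Sampling density for multi-window STFT phase retrieval.
arXiv:2611.04877, 2026.

\end{thebibliography}

\end{document}
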